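\documentclass[a4paper,11pt]{article}

\usepackage{mathtools,amsthm,amssymb}
\usepackage{geometry,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\car}{\mathrm{Car}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\proofpart}{\par\medskip\noindent\(\blacktriangleright\)\enspace\ignorespaces}

\title{\textbf{\textsf{A Short Proof of the Separated Bump Theorem in $L^2$}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Zhou's separated entropy bump theorem for positive operators with Carleson coefficients on an arbitrary filtered probability space. The testing inequality is obtained by stopping when the product of the averages of the two weights first exceeds a level $t$, integrating in $t$, and absorbing one term. The testing conditions imply boundedness by a summation by parts. No Bellman function, good-$\lambda$ inequality or sparse decomposition is used. Repeating the stopping gives the separated Orlicz bump theorem in $L^2$ with no regularity assumption on the Young functions.
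\end{abstract}

\section{Introduction}

Let $T$ be a Calder\'on--Zygmund operator and let $u$, $v$ be weights on $\RR^d$. The two-weight problem is to decide when
\[
	\norm{T(fu)}_{L^2(v)} \lesssim \norm{f}_{L^2(u)}.
\]
A uniform bound on the products $\avg{u}_Q \avg{v}_Q$ of averages over cubes is not enough, and a bump condition replaces these averages by slightly larger quantities. Neugebauer \cite{neugebauer} used power means, and P\'erez \cite{perez} used normalized Orlicz norms. In $L^2$ the relevant Young functions are those with $\int^\infty dt/\Phi(t) < \infty$. For these, Lerner \cite{lerner2013} and Nazarov, Reznikov, Treil and Volberg \cite{nrtv} showed that it suffices to enlarge both averages at once. The separated bump conjecture of Cruz-Uribe, Reznikov and Volberg \cite{crv} says that they may be enlarged one at a time:
\[
	\sup_Q \norm{u}_{L^{\Phi_1}(Q)} \avg{v}_Q < \infty, \qquad \sup_Q \avg{u}_Q \norm{v}_{L^{\Phi_2}(Q)} < \infty.
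\]
Logarithmic bumps were settled in \cite{crv}, and related sufficient conditions appear in \cite{lacey,lacey-spencer,rahm-spencer,lerner2022}.

Treil and Volberg \cite{tv} worked instead with the entropy ratio $\rho_Q = u(Q)^{-1} \int_Q M(u\chi_Q)$. They bounded sparse operators under the condition
\[
	\sup_Q \alpha(\rho_Q)^2 \rho_Q \avg{u}_Q \avg{v}_Q < \infty
\]
and its counterpart for $v$, where $1/(t\alpha(t))$ is decreasing and integrable, and they asked whether the square is needed. Zhou \cite{zhou} recently removed it, for all operators $T_a f = \sum_n a_n \EE_n f$ with Carleson coefficients on a filtered probability space. The proof in \cite{zhou} regularizes $\alpha$, obtains a weighted embedding from a Bellman function of \cite{tv}, and reduces to so-called principal sequences. For these it establishes a weak-type bound and a good-$\lambda$ inequality, whose error is controlled by the concavity defect of a supermartingale. The Orlicz theorem for regular Young functions is then deduced from a comparison lemma of \cite{tv}, and a route to general Young functions and other exponents is outlined.

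Here we prove Zhou's theorems without these tools, quoting only the inequalities of Cauchy--Schwarz, Jensen and Doob. The idea is as follows. Write $u_n = \EE_n u$, $v_n = \EE_n v$, and normalize $\EE u = 1$ and $u_n v_n \leq 1$. The quantity to be bounded is $J = \EE(vH^2)$, where $H = \sum_n a_n u_n$. Expanding the square gives
\[
	J \lesssim \int_0^1 \EE\bigl(H \chi_{\{\sup_n u_n v_n > t\}}\bigr) \, dt.
\]
Cut the sum $H$ at the first time that $u_n v_n > t$. The later part is controlled by the entropy ratio at that time, and the integral of this bound in $t$ is finite precisely because $1/(t\alpha(t))$ is integrable. The earlier part contributes at most $\sqrt{J/t}$, because $1 \leq \sqrt{u_n v_n/t}$ at that time. Hence $J \lesssim 1 + \sqrt{J}$.

Several ingredients are borrowed. The passage through testing conditions follows \cite{tv,zhou}. Sorting cubes by the size of $\avg{u}_Q\avg{v}_Q$ is a device of Lacey, Petermichl and Reguera \cite{lpr}, and Lerner \cite[Section~4]{lerner2022} applied it to bumps, using the lower bound for the product on maximal cubes. Our estimate of the later part is the usual packing estimate for entropy bumps; see \cite{tv,rahm-spencer} and \cite[Section~5.2]{lerner2022}. In the earlier entropy arguments the square of $\alpha$ comes from adding the $L^2(v)$ norms of the different levels. The new step is to add the levels in $L^1$ and to absorb the earlier part into $J$.

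Section~\ref{sec:prelim} fixes the setting and states the theorems. Sections~\ref{sec:tools} and~\ref{sec:sawyer} prove the Carleson lemma and the testing lemma, and Section~\ref{sec:main} proves the entropy theorem. Section~\ref{sec:orlicz} treats Orlicz bumps. Only the exponent $2$ is considered.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic definitions}

Let $(\Omega, \cF, \PP)$ be a probability space with an arbitrary filtration $(\cF_n)_{n \in \NN}$, where $\NN = \{0, 1, \dots\}$, and put $\EE_n = \EE(\,\cdot \mid \cF_n)$. Relations between functions hold almost everywhere, $0 \cdot \infty = 0$, and $\inf \varnothing = \infty$. A weight is a nonnegative integrable function. For a weight $u$ we write
\[
	u(E) = \EE(u\chi_E), \qquad u_n = \EE_n u, \qquad M_n u = \sup_{k \geq n} u_k, \qquad u_n^M = \EE_n(M_n u).
\]

\begin{definition}
A nonnegative adapted sequence $a = (a_n)_{n \in \NN}$ is a \emph{Carleson sequence} if there is a constant $K$ with $\EE_n \sum_{k \geq n} a_k \leq K$ for all $n$. The least such $K$ is $\norm{a}_{\car}$. We set
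\[
	T_a f = \sum_{n \in \NN} a_n \EE_n f.
\]
\end{definition}

A Young function is a convex function $\Phi \colon [0, \infty) \to [0, \infty)$ with $\Phi(0) = 0$ that tends to infinity. The conditional Luxemburg norm $\norm{u}^{\cF_n}_{L^\Phi}$ is the essential infimum of the $\cF_n$-measurable functions $\lambda \colon \Omega \to (0, \infty]$ for which $\EE_n \Phi(u/\lambda) \leq 1$.

\subsection{Main results}

In both statements $a$ is a Carleson sequence, $K = \norm{a}_{\car}$, and $u$, $v$ are weights.

\begin{theorem}
\label{thm:orlicz}
Let $\Phi_1$, $\Phi_2$ be Young functions with $\int_{t_0}^\infty dt/\Phi_i(t) < \infty$ for some $t_0 > 1$. Suppose that, for all $n$,
\[
	\norm{u}^{\cF_n}_{L^{\Phi_1}} v_n \leq B_u, \qquad \norm{v}^{\cF_n}_{L^{\Phi_2}} u_n \leq B_v.
\]
Then, for all $f \in L^2(u)$,
\[
	\norm{T_a(fu)}_{L^2(v)} \leq C(\Phi_1, \Phi_2) \, K \bigl(\sqrt{B_u} + \sqrt{B_v}\bigr) \norm{f}_{L^2(u)}.
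\]
\end{theorem}

This is \cite[Theorem~2.5]{zhou} without the assumptions that $\Phi_i$ is doubling and that $\Phi_i(t)/(t \log t)$ is increasing. Their removal is outlined, by a different method, in \cite[Section~8]{zhou}. The main result is the following entropy theorem, which is \cite[Theorem~2.6]{zhou} with an explicit constant.

\begin{theorem}
\label{thm:entropy}
Let $\alpha \colon [1, \infty) \to (0, \infty)$ be such that $t\alpha(t)$ is nondecreasing and
\[
	C_\alpha = \frac{1}{\alpha(1)} + \int_1^\infty \frac{dt}{t\alpha(t)} < \infty.
\]
Suppose that, for all $n$, on the set $\{u_n v_n > 0\}$ the functions $u_n^M$, $v_n^M$ are finite and
\[
	\alpha\Bigl(\frac{u_n^M}{u_n}\Bigr) u_n^M v_n \leq A_u, \qquad \alpha\Bigl(\frac{v_n^M}{v_n}\Bigr) v_n^M u_n \leq A_v.
\]
Then, for all $f \in L^2(u)$,
\[
	\norm{T_a(fu)}_{L^2(v)} \leq 18 K \sqrt{C_\alpha} \bigl(\sqrt{A_u} + \sqrt{A_v}\bigr) \norm{f}_{L^2(u)}.
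\]
\end{theorem}

By positivity and monotone convergence, we assume throughout that $f \geq 0$ and that only finitely many $a_n$ are nonzero. Note that $a_n \leq K$.

\section{General Tools}
\label{sec:tools}

For a sequence $(X_n)$ put $\Delta X_n = X_n - X_{n-1}$, with $X_{-1} = 0$. Suppose that $(X_n)$ is finite, nonnegative, adapted and nondecreasing, with limit $X_\infty$. If $Z_n, Z \geq 0$ satisfy $\EE_n Z_n \leq \EE_n Z$ for all $n$, then
\begin{equation}
\label{eq:parts}
	\EE \sum_n Z_n \, \Delta X_n \leq \EE \sum_n Z \, \Delta X_n = \EE(Z X_\infty),
\end{equation}
because $\Delta X_n$ is nonnegative and $\cF_n$-measurable. This device is standard in martingale theory; see \cite{garsia}. It gives the classical Carleson lemma, which is also used in \cite{tv,zhou}.

\begin{lemma}
\label{lem:carleson}
For every finite nonnegative adapted sequence $(x_n)$,
\[
	\EE \sum_n a_n x_n \leq K \, \EE \sup_n x_n.
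\]
\end{lemma}

\begin{proof}
With $X_n = \max_{k \leq n} x_k$ we have $\sum_k a_k x_k \leq \sum_k a_k X_k = \sum_n \Delta X_n \sum_{k \geq n} a_k$. Apply \eqref{eq:parts} with $Z_n = \sum_{k \geq n} a_k$ and $Z = K$.
\end{proof}

\section{Sawyer-type Testing Conditions}
\label{sec:sawyer}

Put
\[
	U_n = \sum_{k \geq n} a_k u_k, \qquad V_n = \sum_{k \geq n} a_k v_k.
\]
Apart from its constant, the next lemma is known. It descends from Sawyer \cite{sawyer}; see \cite{ntv,lsu,treil} for dyadic versions and \cite{tanaka-terasawa,chen,goncalves-lorist,zhou} for filtered ones. Our proof is a variant of the parallel stopping argument presented by Hyt\"onen \cite{hytonen}, in which two running maxima replace the two families of stopping cubes.

\begin{lemma}
\label{lem:sawyer}
Suppose that $\EE_n(vU_n^2) \leq S_u^2 u_n$ and $\EE_n(uV_n^2) \leq S_v^2 v_n$ for all $n$. Then
\[
	\norm{T_a(fu)}_{L^2(v)} \leq 4(S_u + S_v) \norm{f}_{L^2(u)}.
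\]
\end{lemma}

\begin{proof}
Let $f \in L^2(u)$ and $g \in L^2(v)$ be nonnegative. With $0/0 = 0$, define
\[
	F_n = \max_{k \leq n} \frac{\EE_k(fu)}{u_k}, \qquad G_n = \max_{k \leq n} \frac{\EE_k(gv)}{v_k}.
\]
Since $U_n$ decreases in $n$, we have $F_n^2 U_n^2 \leq \sum_k U_k^2 \, \Delta(F^2)_k$ for every $n$. So \eqref{eq:parts}, with $X = F^2$, $Z_k = vU_k^2$ and $Z = S_u^2 u$, gives the first of the two symmetric bounds
\begin{equation}
\label{eq:sup}
	\Bigl\lVert \sup_n F_n U_n \Bigr\rVert_{L^2(v)} \leq S_u \norm{F_\infty}_{L^2(u)}, \qquad
	\Bigl\lVert \sup_n G_n V_n \Bigr\rVert_{L^2(u)} \leq S_v \norm{G_\infty}_{L^2(v)}.
\end{equation}
Next, $\Delta(FG)_k \leq F_k \Delta G_k + G_k \Delta F_k$. Therefore
\begin{align*}
	\EE\bigl(T_a(fu) \, gv\bigr) = \EE \sum_n a_n \EE_n(fu) \EE_n(gv)
	& \leq \EE \sum_n a_n u_n v_n \sum_{k \leq n} \bigl(F_k \Delta G_k + G_k \Delta F_k\bigr) \\
	& = \EE \sum_k \bigl(v F_k U_k \, \Delta G_k + u G_k V_k \, \Delta F_k\bigr) \\
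	& \leq \EE\Bigl(v G_\infty \sup_k F_k U_k\Bigr) + \EE\Bigl(u F_\infty \sup_k G_k V_k\Bigr).
\end{align*}
In the middle line we replaced $v_n$ by $v$ in the first term and $u_n$ by $u$ in the second, the other factors being $\cF_n$-measurable. By Cauchy--Schwarz and \eqref{eq:sup}, the last line is at most $(S_u + S_v) \norm{F_\infty}_{L^2(u)} \norm{G_\infty}_{L^2(v)}$. Doob's inequality for the measures $u \, d\PP$ and $v \, d\PP$ bounds this by $4(S_u + S_v) \norm{f}_{L^2(u)} \norm{g}_{L^2(v)}$. Take the supremum over $g$.
\end{proof}

\section{Proof of the Main Result}
\label{sec:main}

By Lemma~\ref{lem:sawyer} and symmetry, in either theorem we only have to derive $\EE_\ell(vU_\ell^2) \leq S_u^2 u_\ell$ from the first bump condition. This inequality may be checked after integration over a set $E \in \cF_\ell$, and both sides vanish if $u(E) = 0$. Otherwise, discard the indices below $\ell$ and replace $(u, v)$ by $(u\chi_E/u(E), \, u(E)v)$. For $n \geq \ell$ this multiplies $u_n$, $u_n^M$ and $\norm{u}^{\cF_n}_{L^\Phi}$ by $\chi_E/u(E)$, so the first bump condition is preserved. It is thus enough to prove
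\begin{equation}
\label{eq:goal}
	J := \EE(vU_0^2) \leq S_u^2 \qquad \text{when } \EE u = 1.
\end{equation}
For $n \in \NN$ and $t > 0$, put
\[
	q_n = u_n v_n, \qquad s_n = \sum_{k \leq n} a_k u_k, \qquad W_t = \sup_n s_n \chi_{\{q_n > t\}}.
\]

\begin{lemma}
\label{lem:key}
Suppose that $q_n \leq \kappa$ for all $n$, where $\kappa$ is a constant. Then
\begin{equation}
\label{eq:levels}
	J \leq 2K \int_0^\kappa \EE W_t \, dt < \infty.
\end{equation}
Moreover, if $\tau$ is a stopping time with $q_\tau > t$ on $\{\tau < \infty\}$, then
\begin{equation}
\label{eq:past}
	\EE\bigl(s_\tau \chi_{\{\tau < \infty\}}\bigr) \leq \Bigl(\frac{J \, u(\{\tau < \infty\})}{t}\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $U_0^2 = \sum_n \Delta(s^2)_n \leq 2 \sum_n a_n u_n s_n$. Multiply by $v$, condition the $n$-th term on $\cF_n$, and apply Lemma~\ref{lem:carleson}:
\[
	J \leq 2 \, \EE \sum_n a_n q_n s_n \leq 2K \, \EE \sup_n q_n s_n.
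\]
Since $q_n s_n = \int_0^\kappa s_n \chi_{\{q_n > t\}} \, dt \leq \int_0^\kappa W_t \, dt$, this gives \eqref{eq:levels}. The integral is finite because $W_t \leq U_0$, and $U_0$ is a finite sum of integrable functions.

On $\{\tau < \infty\}$ we have $s_\tau \leq t^{-1/2} \cdot s_\tau \sqrt{v_\tau} \cdot \sqrt{u_\tau}$. So \eqref{eq:past} follows from Cauchy--Schwarz and
\[
	\EE\bigl(s_\tau^2 v_\tau \chi_{\{\tau < \infty\}}\bigr) = \EE\bigl(s_\tau^2 v \chi_{\{\tau < \infty\}}\bigr) \leq J, \qquad
	\EE\bigl(u_\tau \chi_{\{\tau < \infty\}}\bigr) = u(\{\tau < \infty\}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $\varphi(r) = A_u/(r\alpha(r))$ and $\kappa = \varphi(1)$. The function $\varphi$ is nonincreasing, and the first bump condition says that
\[
	q_n \leq \varphi(u_n^M/u_n) \leq \kappa \qquad \text{on } \{q_n > 0\}.
\]
For $0 < t < \kappa$ let $r(t) = \sup\{r \geq 1 : \varphi(r) > t\}$. By Fubini's theorem,
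\[
	\int_0^\kappa r(t) \, dt = \kappa + \int_1^\infty \varphi(r) \, dr = A_u C_\alpha.
\]

\proofpart Fix $t \in (0, \kappa)$ and let $\tau = \inf\{n : q_n > t\}$. Then
\[
	W_t \leq s_\tau \chi_{\{\tau < \infty\}} + \sum_{n \geq \tau} a_n u_n.
\]
On $\{\tau < \infty\}$ we have $\varphi(u_\tau^M/u_\tau) > t$, so $u_\tau^M \leq r(t) u_\tau$. Lemma~\ref{lem:carleson} with $x_n = u_n \chi_{\{\tau \leq n\}}$ therefore gives
\[
	\EE \sum_{n \geq \tau} a_n u_n \leq K \, \EE\bigl(M_\tau u \, \chi_{\{\tau < \infty\}}\bigr) = K \, \EE\bigl(u_\tau^M \chi_{\{\tau < \infty\}}\bigr) \leq K r(t).
\]
Together with \eqref{eq:past}, this shows that $\EE W_t \leq \sqrt{J/t} + K r(t)$.

\proofpart Inserting this bound in \eqref{eq:levels}, we get
\[
	J \leq 4K\sqrt{\kappa J} + 2K^2 A_u C_\alpha \leq \frac{J}{2} + 8K^2 \kappa + 2K^2 A_u C_\alpha.
\]
As $J$ is finite and $\kappa \leq A_u C_\alpha$, we obtain \eqref{eq:goal} with $S_u^2 = 20 K^2 A_u C_\alpha$. Since $4\sqrt{20} < 18$, the theorem follows.
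\end{proof}

\section{Orlicz Bumps}
\label{sec:orlicz}

Lemma~\ref{lem:key} also applies directly to Orlicz bumps. The only change is that we restart the stopping whenever $u_n$ has grown too much.

\begin{proof}[Proof of Theorem~\ref{thm:orlicz}]
We again prove \eqref{eq:goal}, and we may assume $B_u > 0$. Choose $c > 0$ with $\Phi_1(c) = 1$, put $\Phi(\lambda) = \Phi_1(c\lambda)$, and divide $v$ by $cB_u$. Then $\Phi(1) = 1$, $I := \int_1^\infty d\lambda/\Phi(\lambda) < \infty$, and $\norm{u}^{\cF_n}_{L^\Phi} v_n \leq 1$. The functions admissible in the definition of this norm are closed under minima, so some sequence of them decreases to it. Monotone convergence then gives
\begin{equation}
\label{eq:modular}
	\EE_n \Phi(u v_n) \leq 1.
\end{equation}
By Jensen's inequality $\Phi(q_n) \leq 1$, so Lemma~\ref{lem:key} applies with $\kappa = 1$.

The function $\Phi(\lambda)/\lambda$ is continuous and nondecreasing, and it is unbounded because $I < \infty$. For $0 < t < 1$, let $R(t)$ be the least $\lambda \geq 1$ with $\Phi(\lambda)/\lambda \geq 4/t$. If $1 \leq \lambda < R(t)$, then $t < 4\lambda/\Phi(\lambda)$. Hence
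\begin{equation}
\label{eq:logR}
	\int_0^1 \log R(t) \, dt = \int_1^\infty \bigl|\{t \in (0,1) : R(t) > \lambda\}\bigr| \, \frac{d\lambda}{\lambda} \leq 4I.
\end{equation}

\proofpart Fix $t \in (0,1)$ and write $R = R(t)$. Starting from $\sigma_{-1} = 0$, define for $m \geq 0$
\[
	\tau_m = \inf\{n \geq \sigma_{m-1} : q_n > t\}, \qquad \sigma_m = \inf\{n > \tau_m : u_n v_{\tau_m} > R\},
\]
where all later times are infinite once one of them is. Every $n$ with $q_n > t$ lies in one of the intervals $[\tau_m, \sigma_m)$. Thus
\begin{equation}
\label{eq:blocks}
	W_t \leq \sum_{m \geq 0} \Bigl(s_{\tau_m} \chi_{\{\tau_m < \infty\}} + \sum_{\tau_m \leq n < \sigma_m} a_n u_n\Bigr).
\end{equation}

Write $\tau = \tau_m$, $\sigma = \sigma_m$, and work on $\{\tau < \infty\}$. Where $\sigma < \infty$, the choice of $R$ and Jensen's inequality give $(4/t) u_\sigma v_\tau \leq \Phi(u_\sigma v_\tau) \leq \EE_\sigma \Phi(u v_\tau)$. So, by \eqref{eq:modular},
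\[
	\frac{4}{t} \, v_\tau \, \EE_\tau\bigl(u \chi_{\{\sigma < \infty\}}\bigr) \leq 1 < \frac{u_\tau v_\tau}{t}.
\]
Dividing by $v_\tau$ and integrating, we find $u(\{\sigma_m < \infty\}) \leq \frac14 u(\{\tau_m < \infty\})$. Consequently $u(\{\tau_m < \infty\}) \leq 4^{-m}$.

For $\tau \leq n < \sigma$ we have $u_n \leq R/v_\tau \leq R u_\tau/t$; at $n = \tau$ this uses $q_\tau \leq 1 \leq R$. Doob's weak-type inequality $\PP(M_\tau u > \lambda u_\tau \mid \cF_\tau) \leq 1/\lambda$ then yields
\[
	\EE_\tau \sup_{\tau \leq n < \sigma} u_n \leq u_\tau \int_0^{R/t} \min\Bigl\{1, \frac{1}{\lambda}\Bigr\} \, d\lambda = u_\tau \log\frac{eR}{t}.
\]

\proofpart Apply \eqref{eq:past} to the first term in \eqref{eq:blocks}, and Lemma~\ref{lem:carleson} with $x_n = u_n \chi_{\{\tau_m \leq n < \sigma_m\}}$ to the second. This gives
\[
	\EE W_t \leq \sum_{m \geq 0} \Bigl(2^{-m} \sqrt{\frac{J}{t}} + 4^{-m} K \log\frac{eR(t)}{t}\Bigr) = 2\sqrt{\frac{J}{t}} + \frac43 K \log\frac{eR(t)}{t}.
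\]
By \eqref{eq:levels} and \eqref{eq:logR},
\[
	J \leq 8K\sqrt{J} + \frac{16}{3} K^2 (1 + 2I).
\]
Since $8K\sqrt{J} \leq J/2 + 32K^2$, we conclude that $J \leq 75 K^2 (1 + I)$. For the original weight $v$, this is \eqref{eq:goal} with $S_u^2 = 75 (1 + I) c B_u K^2$.
\end{proof}

\begin{remark}
The Euclidean consequences are obtained as in \cite[Remark~7.2]{zhou}. Let $\cQ$ be a finite family of dyadic cubes that is sparse, meaning that each of its members is at most half covered by the smaller ones. On a maximal cube of $\cQ$, with normalized Lebesgue measure and the dyadic filtration, the operator $T_\cQ f = \sum_{Q \in \cQ} \avg{f}_Q \chi_Q$ has the form $T_a$ with $\norm{a}_{\car} \leq 2$. By \cite[Theorem~1.1]{lerner2013}, for a Calder\'on--Zygmund operator $T$ the norm of the maximal truncation of $Tf$ in a Banach function space is at most a constant times the supremum of the norms of $T_\cQ |f|$, over all dyadic lattices and sparse families. Both theorems therefore pass to $T$ when the bump conditions hold uniformly over all dyadic lattices.
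\end{remark}

\subsection*{AI disclosure}

This note, including its proofs, was produced by an AI system (Claude).

\end{document}
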